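\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathsf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathsf{E}\left[#1\right]}
\newcommand{\Var}[1]{\mathsf{Var}\left[#1\right]}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Sml}{\textsc{Small}}
\newcommand{\tc}{\tau_{\mathsf c}}
\newcommand{\tM}{\tau_{\mathsf M}}
\newcommand{\tH}{\tau_{\mathsf H}}

\begin{document}

\title{Thresholds and Hitting Times for Motifs of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random motif graph process adds uniformly random copies of a graph $H$ to an initially empty graph on $n$ vertices. For fixed $H$, Anastos, Michaeli and Petti showed that connectivity, a perfect matching and a Hamilton cycle appear as soon as the minimum degree allows, and they asked what happens when $H$ grows with $n$. For motifs on $o(n)$ vertices we prove that all three results persist if $\Delta(H)/\delta(H)\le(1-\eps)\log_2 n$. This bound is optimal: the last two fail for complete bipartite motifs with ratio $(1+\eps)\log_2 n$. We also find the optimal bound for larger motifs, and show that connectivity needs no degree condition. For every motif on at most $n$ vertices we determine the thresholds for perfect matchings and Hamiltonicity up to an absolute constant factor. They are sharp whenever they tend to infinity, and we give their asymptotic value explicitly unless they are of order $n/\nu(H)$, where $\nu$ is the matching number.
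\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the Erd\H{o}s--R\'enyi random graph process, vertices of low degree are the last obstacle to several spanning properties. W.h.p.\footnote{With high probability, meaning with probability $1-o(1)$ as $n\to\infty$.}\ the edge that removes the last isolated vertex makes the graph connected and, for even $n$, creates a perfect matching~\cite{BT85}. Likewise, the edge that raises the minimum degree to two creates a Hamilton cycle~\cite{AKS85,Bol84}. See~\cite{FK} for background.

Anastos, Michaeli and Petti~\cite{AMP} extended these three results to the \emph{random motif graph process}, in which each step adds a random copy of a fixed graph $H$, the \emph{motif}. They asked whether the process behaves similarly when the size of $H$ depends on $n$, and suggested paths, cycles, matchings and cliques as examples.

Several related models have been studied. Hamiltonicity for a fixed clique is a problem on random hypergraphs, treated by Poole~\cite{Poo14} and by Bal, Berkowitz, Devlin and Schacht~\cite{BBDS}. Cliques of binomial size give random intersection graphs, for which Rybarczyk~\cite{Ryb17} obtained thresholds for perfect matchings and Hamiltonicity. Unions of a few random spanning trees or perfect matchings are treated in~\cite{FKT99,Wor99}. For connectivity, Bergman and Leskel\"a~\cite{BL24} considered cliques with a given size distribution, and Bloznelis~\cite{Blo26} found the threshold for general random motifs under a moment condition that keeps their mean size bounded. We know of no earlier result on perfect matchings or Hamilton cycles for general motifs of growing size.

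In this paper $H$ is an arbitrary graph on at most $n$ vertices. A new obstruction then appears. If a few vertices of $H$ are the only neighbours of many others, the images of those few may be too scarce to serve all the vertices that depend on them. We show that this obstruction determines the order of the threshold for every motif. We also find how irregular a motif must be before the hitting time results of~\cite{AMP} can fail.

\subsection{Notation}\label{sec:notation}

The motif $H=H_n$ has $k=k(n)\le n$ vertices, none of them isolated. We write $\nu$ for its matching number and $\Lambda=\Delta(H)/\delta(H)$ for the ratio of its largest and smallest degrees. Let $H^+$ be $H$ together with $n-k$ isolated vertices, and let $\phi_1,\phi_2,\dots$ be independent uniform bijections $V(H^+)\to[n]$. We call $\phi_i(H)$ the $i$th \emph{copy}, and let $G_m$ be the simple graph on $[n]$ formed by the first $m$ copies. The external neighbourhood of a set $S$ is $N(S)$.

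Let $\tau_d$, $\tc$, $\tM$ and $\tH$ be the first times at which $G_m$ has minimum degree at least $d$, is connected, has a perfect matching, and is Hamiltonian, respectively. To treat the last two together we put $\sigma_1=\tM$ and $\sigma_2=\tH$. Throughout, $d\in\{1,2\}$, and $n$ is even whenever perfect matchings are concerned. The process of~\cite{AMP} is obtained from ours by skipping repeated copies, which does not affect whether two hitting times are equal.

Set
\[
\kappa=\frac kn,\qquad \rho=1-\kappa,\qquad m_0=\frac{\ln n}{\ln(1/\rho)},\qquad \mu=\kappa m_0,
\]
with $m_0=0$ if $k=n$. For $k<n$ the expected number $n\rho^m$ of isolated vertices equals $1$ at $m=m_0$. We always have $\mu\le\ln n$, and $\mu\sim\ln n$ if $k=o(n)$. The condition $m_0\to\infty$ is equivalent to $\rho=n^{-o(1)}$, that is, to $n-k=n^{1-o(1)}$. It implies $\mu\to\infty$.

For $A\subseteq V(H)$ let $g(A)$ be the number of non-isolated vertices of $H-A$. Define
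\[
u_m(A)=n\Big(1-\frac{g(A)}{n}\Big)^m,\qquad
m^*=\min\big\{m\ge1:\ u_m(A)\le 1+m|A|\text{ for all }A\subseteq V(H)\big\}.
\]
Deleting the images of $A$ from $G_m$ removes at most $m|A|$ vertices, and on average at least $u_m(A)$ vertices are removed or left isolated. This explains the comparison in the definition of the integer $m^*$. Taking for $A$ the vertex set of a maximum matching, so that $g(A)=0$, gives
\begin{equation}\label{eq:cover}
m^*\nu\ge (n-1)/2.
\end{equation}

\subsection{Results}\label{sec:results}

Our first theorem makes no assumption on the motif.

\begin{theorem}\label{thm:threshold}
There is an absolute constant $C$ such that the following hold for every $H=H_n$ and $d\in\{1,2\}$.
\begin{enumerate}[(a)]
\item W.h.p.\ $m^*/8\le\sigma_d\le Cm^*$.
\item If $m^*\to\infty$, then the threshold is sharp: there is a deterministic $\hat m_d=\hat m_d(n)$ such that $\sigma_d/\hat m_d\to1$ in probability.
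\item If $m^*\nu/n\to\infty$, then $\sigma_d/m^*\to1$ in probability.
\end{enumerate}
\end{theorem}

By~\eqref{eq:cover}, part (c) leaves out only the case $m^*=\Theta(n/\nu)$. Its conclusion can fail there. For a star on $k\ge\ln^2n$ vertices we will see that $m^*=n-1$, whereas $\hat m_d\sim n\ln2$.

We turn to hitting times. Connectivity does not depend on the structure of the motif.

\begin{theorem}\label{thm:conn}
If $m_0\to\infty$, then w.h.p.\ $\tc=\tau_1$, and $\tc/m_0\to1$ in probability.
\end{theorem}

Some restriction on $k$ is needed: if $H$ consists of $n/3$ disjoint triangles, then $G_1$ has minimum degree two and is disconnected. For perfect matchings and Hamilton cycles the structure of $H$ does matter, and our main hitting time result locates the transition.

\begin{theorem}\label{thm:hit}
Fix $0<\eps<1$ and suppose that $m_0\to\infty$.
\begin{enumerate}[(a)]
\item If $\Lambda\le(1-\eps)\mu/\ln2$, then w.h.p.\ $\tM=\tau_1$ and $\tH=\tau_2$.
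\item If $H$ is complete bipartite and $\Lambda\ge(1+\eps)\mu/\ln2$, then w.h.p.\ $\tM>\tau_1$ and $\tH>\tau_2$.
\end{enumerate}
\end{theorem}

For $k=o(n)$ the critical ratio $\mu/\ln 2$ is asymptotic to $\log_2n$. In particular, the results of~\cite{AMP} hold for all motifs on at most $(1-\eps)\log_2n$ vertices, and stars show that this cannot be improved. Paths, cycles, matchings and cliques have $\Lambda\le2$, so the results hold for them at every size with $n-k=n^{1-o(1)}$.

Some very irregular motifs still satisfy the hitting time results. To describe them, let $h_1(G)$ and $h_2(G)$ be the least numbers of edges whose addition to $G$ creates a perfect matching and a Hamilton cycle, respectively. Clearly $h_1\le h_2\le n$.

\begin{definition}\label{def:adequate}
Fix $d$ and let $1\le b=o(n)$. A sequence $m=m(n)$ of positive integers is \emph{$b$-adequate} if
\begin{itemize}
\item[(A1)] $u_m(A)=O(b+m|A|)$, uniformly over $A\subseteq V(H)$, and
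\item[(A2)] $\E{h_d(G_m)}=o(m\nu)$.
\end{itemize}
\end{definition}

As in~\eqref{eq:cover}, condition (A1) forces $m\nu=\Omega(n)$. Condition (A2) is automatic if $m\nu\gg n$. If $m\nu=\Theta(n)$, it asks that $o(n)$ added edges suffice.

\begin{theorem}\label{thm:criterion}
Let $d\in\{1,2\}$.
\begin{enumerate}[(a)]
\item Let $m\to\infty$. If $m$ is $1$-adequate, then for every fixed $\eps>0$ w.h.p.\ $\sigma_d\le(1+\eps)m$. Conversely, if $\liminf\Prob{\sigma_d\le m}>0$, then $m$ is $1$-adequate.
\item Let $m_0\to\infty$ and $\Lambda\le n^{1-c}$, where $0<c<1$ is fixed. If $\lfloor(1-\eps)m_0\rfloor$ is $n^{c/2}$-adequate for some fixed $0<\eps<1$, then w.h.p.\ $\sigma_d=\tau_d$. Conversely, if w.h.p.\ $\sigma_d=\tau_d$, then $\lceil(1+\eps)m_0\rceil$ is $n^{c/2}$-adequate for every fixed $\eps>0$.
\end{enumerate}
\end{theorem}

In a wide range the criterion can be read directly from the motif.

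\begin{corollary}\label{cor:explicit}
Fix $c,\eps\in(0,1)$, and suppose that $k\le n^{1-c}$ and $\nu\gg k/\ln n$. For nonempty $A\subseteq V(H)$ put
\[
g_0(A)=k\log_n\frac{k}{|A|\ln n}.
\]
If $g(A)\ge(1+\eps)g_0(A)$ for every nonempty $A$, then w.h.p.\ $\sigma_d=\tau_d$. If $g(A)\le(1-\eps)g_0(A)$ for some nonempty $A$, then w.h.p.\ $\sigma_d>\tau_d$.
\end{corollary}

For example, fix $a,\beta\in(0,1)$, let $k\sim n^a$, and let $H$ be a star on $(\beta+o(1))k$ vertices together with a perfect matching on the other vertices. The hitting time results hold if $a+\beta<1$ and fail if $a+\beta>1$.

Our proofs follow the classical scheme, also used in~\cite{AMP}: establish expansion, treat the vertices of low degree separately, and finish with P\'osa's rotations~\cite{Pos76} and sprinkling. The main new ingredient is Lemma~\ref{lem:expansion}, which derives expansion from (A1) for an arbitrary motif. Since there may be far fewer than $n$ copies, we also sprinkle within each copy, one edge of a matching at a time.

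\section{Thresholds}\label{sec:thresholds}

We need three lemmas, which are proved in Appendix~\ref{app:thresholds}. The first gives all our lower bounds. For $B\subseteq V(H)$ let $W_m(B)=[n]\setminus\bigcup_{i\le m}\phi_i(B)$.

\begin{lemma}\label{lem:obstruction}
For every $B\subseteq V(H)$ we have $\Var{|W_m(B)|}\le\E{|W_m(B)|}=n(1-|B|/n)^m$. Moreover, if $u_m(A)>4m|A|$, then $\Prob{\sigma_d\le m}\le4/u_m(A)$.
\end{lemma}

The second says that $G_m$ expands soon after this obstruction disappears.

\begin{lemma}\label{lem:expansion}
For all $0<\eps\le1$ and $K\ge1$ there is $0<\alpha<1$ with the following property. Suppose that $M,b\ge1$ satisfy $u_M(A)\le K(b+M|A|)$ for all $A\subseteq V(H)$, and let $m\ge(1+\eps)M+\lceil8/\eps\rceil$. Then w.h.p.\ $|N(S)|\ge2|S|$ in $G_m$ for every $S$ with $b\le|S|\le\alpha n$.
\end{lemma}

Call a graph on $[n]$ an \emph{$(\alpha,d)$-expander} if $|N(S)|\ge d|S|$ whenever $|S|\le\alpha n$. This property is preserved when edges are added. The third lemma is the sprinkling step. It allows partly revealed copies, as needed in Section~\ref{sec:ham}.

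\begin{lemma}\label{lem:sprinkle}
Fix $0<\alpha<1$, let $n$ be large, and let $G$ be an $(\alpha,d)$-expander. Let $\psi_1,\dots,\psi_t$ be independent bijections $V(H^+)\to[n]$, each uniform subject to at most $\sqrt n$ prescribed values. Suppose that in total at most $\sqrt n$ values are prescribed at vertices of $H$, and that
\[
t\nu\ge100\alpha^{-4}\big(h_d(G)+\sqrt n\big).
\]
Then $h_d\big(G\cup\bigcup_i\psi_i(H)\big)=0$ with probability at least $1-e^{-\sqrt n/4}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
Let $m$ be $1$-adequate and assume $\eps\le1$. Put $m'=\lfloor(1+\eps/2)m\rfloor$. Lemma~\ref{lem:expansion}, with $M=m$, $b=1$ and $\eps/3$ in place of $\eps$, shows that w.h.p.\ $G_{m'}$ is an $(\alpha,2)$-expander for a constant $\alpha$. We have $h_d(G_{m'})\le h_d(G_m)$ and $m\nu=\Omega(n)$. By (A2) and Markov's inequality, w.h.p.\ Lemma~\ref{lem:sprinkle} applies to $G_{m'}$ and the next $\lfloor\eps m/2\rfloor$ copies. Hence w.h.p.\ $\sigma_d\le(1+\eps)m$.

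Conversely, suppose that $\Prob{\sigma_d\le m}\ge\eta$ for a constant $\eta>0$. Lemma~\ref{lem:obstruction} gives $u_m(A)\le\max\{4m|A|,4/\eta\}$ for all $A$, which is (A1). Since $H$ has a vertex cover of size $2\nu$, a perfect matching or Hamilton cycle uses at most $4\nu$ edges of any one copy. Changing one copy therefore changes $h=h_d(G_m)$ by at most $4\nu$, and the Efron--Stein inequality gives $\Var h\le8m\nu^2$. As $\Prob{h=0}\ge\eta$, we get $\eta\,\E h^2\le8m\nu^2$. Thus $\E h=O(\nu\sqrt m)=o(m\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Lemma~\ref{lem:expansion} with $M=m^*$ and $\eps=K=b=1$, w.h.p.\ $G_{2m^*+8}$ is an $(\alpha,2)$-expander for an absolute constant $\alpha$. By~\eqref{eq:cover} and $h_d\le n$, Lemma~\ref{lem:sprinkle} applies to the next $\lceil600\alpha^{-4}\rceil m^*$ copies. This proves the upper bound in (a). Under the hypothesis of (c), $m^*$ tends to infinity and is $1$-adequate, so Theorem~\ref{thm:criterion}(a) gives the upper bound in (c).

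For the lower bounds we may assume $m^*\ge8$. Let $M=m^*-1$, choose $A$ with $u_M(A)>1+M|A|$, and put $x=(1+M|A|)/n$. Then $1/n\le x<1$ and
\begin{equation}\label{eq:interpolate}
u_m(A)\ge nx^{m/M}\qquad\text{for all }m\ge1.
\end{equation}
For $m=\lfloor m^*/8\rfloor\le M/4$ this gives $u_m(A)\ge n^{3/4}$ and $u_m(A)\ge xn>4m|A|$. Lemma~\ref{lem:obstruction} completes the proof of (a).

The choice of $A$ also gives $M|A|/n<1$ and $Mg(A)/n\le\ln(1/x)$. Since $\nu\le|A|+g(A)$, it follows that $M\nu/n\le1+\ln(1/x)$. Under the hypothesis of (c) we therefore have $x\to0$. For $m=\lfloor(1-\eps)M\rfloor$, inequality~\eqref{eq:interpolate} gives $u_m(A)\ge\max\{n^\eps,x^{-\eps}m|A|\}$, and Lemma~\ref{lem:obstruction} completes the proof of (c).

For (b), let $\hat m_d$ be the least $m$ with $\Prob{\sigma_d\le m}\ge1/2$. It tends to infinity by (a). The two halves of Theorem~\ref{thm:criterion}(a) show that w.h.p.\ $\sigma_d\le(1+\eps)\hat m_d$. If $\Prob{\sigma_d\le(1-\eps)\hat m_d}$ were bounded away from zero along a subsequence, they would also show that w.h.p.\ $\sigma_d\le(1-\eps^2)\hat m_d$ along it. This contradicts the choice of $\hat m_d$.
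\end{proof}

\section{Connectivity}\label{sec:conn}

In the proofs of the hitting time results we assume $m_0\to\infty$, so $\rho=n^{-o(1)}$. For a constant $0<\gamma\le1/20$ we set
\[
m_1=\lfloor(1-2\gamma)m_0\rfloor,\qquad m_2=\lfloor(1-\gamma)m_0\rfloor,\qquad m_3=\lceil2m_0\rceil.
\]
Note that $\rho^{m_1}=n^{-1+2\gamma+o(1)}$, $\kappa m_1\le\ln n$ and $\kappa m_3\le3\ln n$. The next lemma is proved in Appendix~\ref{app:degree}.

\begin{lemma}\label{lem:degree}
The following hold w.h.p.
\begin{enumerate}[(i)]
\item $m_2<\tau_1\le\tau_2\le(1+\gamma)m_0$.
\item At most $n^{3\gamma}$ vertices have degree at most $1$ in $G_{m_1}$.
\item Every vertex lies in at most $\ln^2n$ of the first $m_3$ copies.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
By Lemma~\ref{lem:degree}(i) it suffices to prove that w.h.p.\ $\tc=\tau_1$. Take $\gamma=1/20$ and $r=n-k$. We first show that w.h.p.\ $G_{m_1}$ has no component of order $s$ with $2\le s\le e^{-24}n$.

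Let $c_j$ be the number of $j$-subsets of $V(H)$ that are unions of components of $H$. Every component has at least two vertices, so
\begin{equation}\label{eq:gf}
\sum_jc_jy^j\le(1+y^2)^{k/2}\le e^{ky^2/2}\qquad(0\le y\le1).
\end{equation}
Fix a set $S$ of size $s=pn$. The probability that a given copy has exactly $j$ vertices in $S$ and no edge leaving $S$ is $q_j=c_j\binom r{s-j}/\binom ns$.

Suppose first that $p\le\gamma\rho^2$. Then $s\le r/2$, so $q_j\le c_j\rho^s(2s/r)^j$. Let $z=\rho\sqrt{\gamma/p}\ge1$. Applying~\eqref{eq:gf} with $y=2zs/r=2\sqrt{\gamma p}$ gives $\sum_jq_jz^j\le\rho^se^{2\gamma\kappa s}$. If $S$ is a component, each of its vertices lies in a copy, so the values of $j$ for the $m_1$ copies sum to at least $s$. Since $pz\ge n^{-1/2-o(1)}$, the expected number of components of order $s$ is at most
\[
\Big(\frac e{pz}\,\rho^{m_1}n^{2\gamma}\Big)^s\le n^{(-1/2+4\gamma+o(1))s}\le n^{-s/4}.
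\]

Now suppose that $\gamma\rho^2<p\le e^{-24}$, and let $y=\sqrt p$. Then $ry\le s/\sqrt\gamma\le5s$, so
\[
\sum_jq_j\le p^s\,y^{-s}(1+y)^re^{ky^2/2}\le(e^6\sqrt p)^s\le p^{s/4}.
\]
As $m_1\ge8$, the expected number of components of order $s$ is at most $(e/p)^sp^{2s}=(ep)^s$. In both cases the bounds sum to $o(1)$ over $s$.

Thus w.h.p.\ $G_{m_1}$ consists of a set $V_0$ of at most $n^{3\gamma}$ isolated vertices and a bounded number of components of order greater than $e^{-24}n$. In each later copy, a fixed edge of $H$ joins two given large components with probability at least $e^{-48}$. Since $m_2-m_1\to\infty$, w.h.p.\ they have all merged by time $m_2<\tau_1$. The probability that some $\phi_i$ with $m_1<i\le m_3$ maps a whole component of $H$ into $V_0$ is at most $m_3k(|V_0|/n)^2=o(1)$. So w.h.p.\ at time $\tau_1$ every vertex of $V_0$ is joined by a path to $[n]\setminus V_0$, and $G_{\tau_1}$ is connected.
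\end{proof}

\section{Hamiltonicity and Perfect Matchings}\label{sec:ham}

Before time $m_0$, Lemma~\ref{lem:expansion} says nothing about very small sets. We treat these using only a few edges at each vertex of the motif.

For $j\in\{1,2\}$, a \emph{$j$-selection} assigns to each $v\in V(H)$ a set $\pi(v)$ of $\min\{j,\deg v\}$ of its neighbours, so that no vertex is selected more than $\lceil j\Lambda\rceil$ times. A $j$-selection always exists. Indeed, if each $v$ sends weight $\min\{j,\deg v\}/\deg v\le1$ to each neighbour, then every vertex receives at most $j\Lambda$, and the integrality theorem for network flows gives a solution with weights in $\{0,1\}$.

Fix a $2$-selection $\pi$. Let $D_m$ be the digraph on $[n]$ with arcs $\phi_i(v)\to\phi_i(w)$ for $i\le m$, $v\in V(H)$ and $w\in\pi(v)$. For $d\le2$, a vertex has degree at least $d$ in $G_m$ if and only if it has at least $d$ out-neighbours in $D_m$. To see this, note that either one copy gives it two out-neighbours, or every edge at it is an arc leaving it. We write $N_D^+[S]$ for the union of $S$ and its out-neighbours in a digraph $D$. The next two lemmas are proved in Appendix~\ref{app:hitting}.

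\begin{lemma}\label{lem:tiny}
Fix $0<c<1$ and $0<\gamma\le c/200$. Suppose that $m_0\to\infty$ and $\Lambda\le n^{1-c}$. Then w.h.p.\ every digraph $D$ with $D_{m_1}\subseteq D\subseteq D_{m_3}$ and minimum out-degree at least $d$ satisfies $|N_D^+[S]|\ge(d+1)|S|$ for all $S$ with $|S|\le n^{c/2}$.
\end{lemma}

The following lemma is the source of the constant $\ln2$ in Theorem~\ref{thm:hit}.

\begin{lemma}\label{lem:stars}
Suppose that $H$ contains $a$ vertex-disjoint stars with $j$ leaves each, where $j\to\infty$ and $aj=o(n)$. If $ma\ge(1+\eps)n\ln2$ for a fixed $\eps>0$, then $\E{h_2(G_m)}=o(n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(b)]
The converse follows from Lemma~\ref{lem:degree}(i) and Theorem~\ref{thm:criterion}(a). For the main assertion, let $m=\lfloor(1-\eps)m_0\rfloor$ be $n^{c/2}$-adequate and take $\gamma=\min\{c/200,\eps/10\}$.

Reveal the first $m_1$ copies, and let $\Sml$ be the set of vertices of degree less than $d$ in $G_{m_1}$. For every $i>m_1$ and $x\in\Sml$, reveal $v=\phi_i^{-1}(x)$, and if $v\in V(H)$ reveal also $\phi_i$ on $\pi(v)$. Given this information, the maps $\phi_i$ with $i>m_1$ are independent and uniform subject to the revealed values.

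We now know every arc leaving $\Sml$ and its time of arrival, so we know $\tau_d$. Let $D$ consist of $D_{m_1}$ and all arcs of $D_{\tau_d}$ with tail in $\Sml$. It has minimum out-degree at least $d$. Let $G$ be the union of $G_{m_1}$ and the underlying graph of $D$. The following events are determined by the revealed information, and hold w.h.p.
\begin{enumerate}[(i)]
\item $m_2<\tau_d\le m_3$ and $|\Sml|\le n^{3\gamma}$. This is Lemma~\ref{lem:degree}.
\item $G$ is an $(\alpha,d)$-expander for a constant $\alpha$. For sets of size at most $n^{c/2}$ use Lemma~\ref{lem:tiny}. For larger sets apply Lemma~\ref{lem:expansion} to $G_{m_1}$, with $M=m$, $b=n^{c/2}$ and $\eps/2$ in place of $\eps$.
\item $(m_2-m_1)\nu\ge100\alpha^{-4}(h_d(G)+\sqrt n)$. This follows from (A2), since $h_d(G)\le h_d(G_m)$, $m\nu=\Omega(n)$ and $m_2-m_1=\Theta(m)$.
\item Each $\phi_i$ with $m_1<i\le m_2$ has at most $\sqrt n$ revealed values, and in total at most $\sqrt n$ of these are at vertices of $H$. The first number is at most $3|\Sml|$. Given $G_{m_1}$, the second has expectation at most $3|\Sml|\kappa m_0\le3|\Sml|\ln n$.
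\end{enumerate}
By Lemma~\ref{lem:sprinkle}, w.h.p.\ the union of $G$ and the copies $m_1+1,\dots,m_2$ has $h_d=0$. By (i), this union is a subgraph of $G_{\tau_d}$. Hence $\sigma_d\le\tau_d$, and the reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
(a) We apply Theorem~\ref{thm:criterion}(b) with $c=1/2$, so we must show that $m=\lfloor(1-\eps/10)m_0\rfloor$ is $n^{1/4}$-adequate.

To check (A1), let $A\subseteq V(H)$ and put $x=m_0|A|/n$. Counting edges shows that $H-A$ has at most $\Lambda|A|$ isolated vertices. So $k-g(A)\le(1+\Lambda)|A|\le2\mu|A|$, which means that
\[
1-g(A)/n\le\rho+2\kappa x.
\]
If $x\le\rho/20$, the right side is at most $\rho e^{\kappa/10}\le\rho^{9/10}$, and $u_m(A)\le n\rho^{9m/10}\le n^{0.19+o(1)}$. Otherwise it is at most $22x$, and $u_m(A)\le u_1(A)\le22m_0|A|$. This proves (A1).

To check (A2), we may pass to a subsequence on which $m\nu/n$ tends to infinity or is bounded. In the first case there is nothing to prove. In the second, $m\nu=\Theta(n)$ by (A1), so $\nu=O(k/\mu)$, and it suffices to show that $\E{h_2(G_m)}=o(n)$.

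Take a $1$-selection and a vertex cover of size $2\nu$. A selected vertex outside the cover is selected by a vertex of the cover, so at most $4\nu$ vertices are selected. Let $j=\lceil\sqrt\mu\,\rceil$, so that $\nu j=o(k)$. Call a vertex a \emph{centre} if it is selected by at least $j$ unselected vertices, and let $a\le4\nu$ be the number of centres. The centres give $a$ vertex-disjoint stars with $j$ leaves each, and $aj=o(n)$. At least $k-4\nu(j+1)=(1-o(1))k$ vertices select a centre. Hence $a\ge(1-o(1))k/\lceil\Lambda\rceil$, and for large $n$
\[
\frac{ma}n\ge\Big(1-\frac\eps{10}-o(1)\Big)\frac{\mu}{\lceil\Lambda\rceil}\ge\Big(1+\frac\eps2\Big)\ln2.
\]
Lemma~\ref{lem:stars} now gives (A2).

(b) Let $A$ be the smaller side of $H$ and let $m=\lceil(1+\eps/2)m_0\rceil$. Then $|A|\le k/\Lambda=o(n)$ and $m|A|/n\le(1-\Omega(1))\ln2$. By Lemma~\ref{lem:obstruction}, w.h.p.\ $|W_m(A)|>n/2$. The set $W_m(A)$ is independent in $G_m$, so $\sigma_d>m$. By Lemma~\ref{lem:degree}, w.h.p.\ $\tau_d\le m$.
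\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Here $\Lambda\le n^{1-c}$, $m_0\sim(n\ln n)/k$ and $m_0\nu\gg n$. For nonempty $A$ put $x=(|A|\ln n)/k$, so that $g_0(A)=k\ln(1/x)/\ln n$. If $m=\lfloor\theta m_0\rfloor$ for a constant $\theta>0$, then
\[
m|A|=\Theta(xn),\qquad u_m(A)=n\exp\Big(-(\theta+o(1))\frac{g(A)\ln n}{k}\Big).
\]
Under the first hypothesis choose $\theta<1$ with $\theta(1+\eps)>1$ and $1-\theta<c/2$. Then $u_m(A)\le xn$ for nonempty $A$, and $u_m(\emptyset)\le n^{c/2}$. So Theorem~\ref{thm:criterion}(b) applies.

If $A$ satisfies the second hypothesis, then $x\le1$, and $\nu\le|A|+g(A)$ gives $(\nu\ln n)/k\le1+\ln(1/x)$. Hence $x\to0$. With $\theta=1+\eps$ we get $u_m(A)\ge nx^{1-\eps^2/2}\gg m|A|$. Lemmas~\ref{lem:obstruction} and~\ref{lem:degree} give $\sigma_d>m\ge\tau_d$ w.h.p.
\end{proof}

Finally we verify the example that follows Theorem~\ref{thm:threshold}. Let $H$ be a star on $k\ge\ln^2n$ vertices. Taking $A$ to be the centre shows that $m^*\ge n-1$, and $m=n-1$ satisfies all the defining inequalities. By Lemma~\ref{lem:stars} with $a=1$ and $j=\lceil\ln n\rceil$, the sequence $\lceil(1+\eps)n\ln2\rceil$ is $1$-adequate. At time $\lfloor(1-\eps)n\ln2\rfloor$, w.h.p.\ more than $n/2$ vertices have never been a centre, and these form an independent set. Hence $\hat m_d\sim n\ln2$.

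\section{Conclusion}

\subsection{The role of the motif}
For a fixed motif, the number of copies needed for connectivity, a perfect matching or a Hamilton cycle depends, to first order, only on the number of its vertices. For growing motifs this remains true of connectivity. The other two properties depend also on how many vertices of $H$ can be isolated by deleting a few others, and $m^*$ measures this dependence.

\subsection{Open problems}
When $m^*=\Theta(n/\nu)$ and $m^*\to\infty$, we prove that the threshold is sharp, but in general we identify its constant only through condition (A2). Evaluating it requires understanding $h_d$ for sparse random motif graphs; see~\cite{AA25} for the function $h_2$ in $G(n,p)$. The criterion in Theorem~\ref{thm:criterion}(b) leaves a window of relative width $o(1)$ around $m_0$, and does not cover $\Lambda=n^{1-o(1)}$. We have also not treated motifs drawn from a distribution, which is the other extension proposed in~\cite{AMP}.

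\begin{thebibliography}{99}

\bibitem{AKS85} M. Ajtai, J. Koml\'os and E. Szemer\'edi, \emph{First occurrence of Hamilton cycles in random graphs}, Cycles in Graphs, North-Holland Math. Stud. \textbf{115} (1985), 173--178.

\bibitem{AA25} Y. Alon and M. Anastos, \emph{The completion numbers of Hamiltonicity and pancyclicity in random graphs}, Random Structures \& Algorithms (2025).

\bibitem{AMP} M. Anastos, P. Michaeli and S. Petti, \emph{Thresholds in random motif graphs}, APPROX/RANDOM 2019, LIPIcs \textbf{145}, 66:1--66:19.

\bibitem{BBDS} D. Bal, R. Berkowitz, P. Devlin and M. Schacht, \emph{Hamiltonian Berge cycles in random hypergraphs}, arXiv:1809.03596.

\bibitem{BL24} E. Bergman and L. Leskel\"a, \emph{Connectivity of random hypergraphs with a given hyperedge size distribution}, Discrete Applied Mathematics (2024).

\bibitem{Blo26} M. Bloznelis, \emph{On the strength of connectedness of unions of random graphs}, arXiv:2602.02166.

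\bibitem{Bol84} B. Bollob\'as, \emph{The evolution of sparse graphs}, Graph Theory and Combinatorics (Cambridge, 1983), Academic Press, 1984, 35--57.

\bibitem{BT85} B. Bollob\'as and A. Thomason, \emph{Random graphs of small order}, Random Graphs '83, North-Holland Math. Stud. \textbf{118} (1985), 47--97.

\bibitem{FK} A. Frieze and M. Karo\'nski, \textbf{Introduction to random graphs}, Cambridge University Press, 2016.

\bibitem{FKT99} A. Frieze, M. Karo\'nski and L. Thoma, \emph{On perfect matchings and Hamilton cycles in sums of random trees}, SIAM Journal on Discrete Mathematics \textbf{12} (1999), 208--216.

\bibitem{Poo14} D. Poole, \emph{On weak Hamiltonicity of a random hypergraph}, arXiv:1410.7446.

\bibitem{Pos76} L. P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Mathematics \textbf{14} (1976), 359--364.

\bibitem{Ryb17} K. Rybarczyk, \emph{The coupling method for inhomogeneous random intersection graphs}, Electronic Journal of Combinatorics \textbf{24} (2017), Paper 2.10.

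\bibitem{Wor99} N. C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics 1999, London Math. Soc. Lecture Note Ser. \textbf{267}, 239--298.

\end{thebibliography}

\appendix

\section{Minimum degree}\label{app:degree}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
The isolated vertices of $G_{m_2}$ form the set $W_{m_2}(V(H))$, whose expected size is at least $n^\gamma$. Lemma~\ref{lem:obstruction} and Chebyshev's inequality give $\tau_1>m_2$ w.h.p.

Let $m\sim\theta m_0$ for a constant $\theta>0$. A vertex $x$ lies in $\Bin(m,\kappa)$ of the first $m$ copies. This number is at most $2$ with probability at most $3(1+m\kappa)^2\rho^{m-2}=n^{-\theta+o(1)}$. If it is at least $3$, condition on the preimages of $x$ and choose a neighbour of the preimage in each of three copies. The images of these neighbours are independent and uniform in $[n]\setminus\{x\}$. Hence
\[
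\Prob{\deg_{G_m}(x)\le1}\le n^{-\theta+o(1)}+(n-1)^{-2}.
\]
Markov's inequality with $\theta=1+\gamma$ completes (i), and with $\theta=1-2\gamma$ it gives (ii). For (iii), $\Prob{\Bin(m_3,\kappa)\ge\ln^2n}\le(3e/\ln n)^{\ln^2n}=o(1/n)$.
\end{proof}

\section{Proofs of lemmas for thresholds}\label{app:thresholds}

\begin{proof}[Proof of Lemma~\ref{lem:obstruction}]
One vertex avoids $\phi_i(B)$ with probability $1-|B|/n$. Two given vertices both avoid it with probability at most $(1-|B|/n)^2$. This gives the mean and the bound on the variance.

Let $B$ be the set of non-isolated vertices of $H-A$, and let $T=\bigcup_{i\le m}\phi_i(A)$. By Chebyshev's inequality, with probability at least $1-4/u_m(A)$ we have $|W_m(B)|\ge u_m(A)/2>2|T|$. Then $W_m(B)\setminus T$ has more than $|T|$ vertices, and all their neighbours lie in $T$. This rules out both a perfect matching and a Hamilton cycle.
\end{proof}

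\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Let $R=\lceil8/\eps\rceil$ and $\theta=(1+\eps)/R$. Then $\theta\le1/2$ and $(R-2)\theta\ge1+\eps/2$. Form $R$ disjoint \emph{batches}, each of $\ell=\lfloor m/R\rfloor\ge\theta M$ copies. Fix $S$ of size $s$ with $b\le s\le\alpha n$, and put
\[
p=K(2R+1)s/n,\qquad q=p^\theta.
\]
We take $\alpha\le1/8$ small enough that $p<1$.

We look for neighbours of $S$ in $Rs$ successive trials, one for each pair consisting of a batch and a vertex $x\in S$. We maintain a set $T\subseteq S\cup N(S)$, initially $S$. For each copy $i$ we maintain a set $A_i\subseteq V(H)$, initially empty, such that every vertex whose image under $\phi_i$ is revealed lies in $A_i$ or is isolated in $H^+-A_i$.

If $x$ has already been revealed as an image in some copy of the batch, the trial is \emph{void}. Otherwise we reveal $v=\phi_i^{-1}(x)$ for the copies $i$ of the batch in turn, until we find one in which $v$ is a non-isolated vertex of $H-A_i$. If there is none, the trial is a \emph{miss}. If there is one, we choose a neighbour $w$ of $v$ in $H-A_i$. Its image is still unrevealed. We reveal it, add $v$ and $w$ to $A_i$, and end the trial. The trial is a \emph{collision} if $\phi_i(w)\in T$. Otherwise it is a \emph{success}, and we add $\phi_i(w)$ to $T$.

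Condition on the history before a trial that is not void. The $g(A_i)$ non-isolated vertices of $H-A_i$ are all unrevealed, and $\sum_i|A_i|\le2s$, where $i$ ranges over the batch. By the hypothesis and the inequality of arithmetic and geometric means, the probability of a miss is at most
\[
\prod_i\Big(1-\frac{g(A_i)}n\Big)\le\prod_i\Big(\frac{K(s+M|A_i|)}n\Big)^{1/M}\le\Big(\frac{K(s+2sM/\ell)}n\Big)^{\ell/M}\le q.
\]
Here we used $M/\ell\le R$. At most $2s$ values of any $\phi_i$ are revealed and $|T|\le(R+1)s$. So the probability of a collision is at most $(R+1)s/(n-2s)\le p\le q^2$.

Let $Z$ be the number of misses plus twice the number of collisions. Each trial multiplies $q^{-Z}$ by a factor of conditional expectation at most $3$, so $\E{q^{-Z}}\le3^{Rs}$. Every void trial is caused by an earlier collision in the same batch, and a collision causes at most one void trial. Thus at most $Z$ trials are unsuccessful. If $|N(S)|<2s$, then there are fewer than $2s$ successes, so $Z\ge(R-2)s$. Markov's inequality gives
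\[
\binom ns\Prob{|N(S)|<2s}\le\Big(\frac{en}s\,3^Rp^{1+\eps/2}\Big)^s=\big(C'(s/n)^{\eps/2}\big)^s,
\]
where $C'$ depends only on $\eps$ and $K$. If also $C'\alpha^{\eps/2}\le1/2$, the sum over $1\le s\le\alpha n$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sprinkle}]
Call a pair $e$ a \emph{booster} for a graph $F$ if $h_d(F+e)<h_d(F)$. We first show, by a standard argument, that an $(\alpha,d)$-expander $F$ with $h_d(F)>0$ has at least $\alpha^2n^2/2$ boosters.

Add to $F$ all but one of the edges of an optimal completion, obtaining an $(\alpha,d)$-expander $F'$ with $h_d(F')=1$. Call a pair \emph{good} if it is the pair of ends of a Hamilton path of $F'$ (for $d=2$), or the pair of vertices missed by a maximum matching of $F'$ (for $d=1$). Good pairs exist, and they are boosters for $F$. We claim that for every good pair $\{u,v\}$ there is a set $S\ni v$ such that $|N_{F'}(S)|<d|S|$ and $\{u,w\}$ is good for every $w\in S$.

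For $d=2$ this is P\'osa's lemma~\cite{Pos76}, see~\cite[Corollary 6.7]{FK}: the set $S$ of ends obtained from a longest path by rotations that fix the other end satisfies $|N(S)|<2|S|$. For $d=1$, take a maximum matching that misses $u$ and $v$, and let $S$ consist of the vertices reachable from $v$ by an alternating path of even length. Switching along such a path shows that $\{u,w\}$ is good for $w\in S$. A vertex $y\in N_{F'}(S)$ is matched, as there is no augmenting path. Its partner lies in $S\setminus\{v\}$: an even alternating path to a neighbour of $y$ either already passes through $y$ and then its partner, or can be extended to do so. Hence $|N_{F'}(S)|<|S|$.

By expansion $|S|>\alpha n$. Applying the claim again with each $w\in S$ held fixed gives at least $\alpha^2n^2/2$ good pairs.

Now fix a matching in $H$ of size $\nu'=\min\{\nu,\lfloor\alpha^2n/20\rfloor\}\ge\alpha^2\nu/20$. Over all $t$ copies, the number $L$ of its edges with neither end prescribed satisfies
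\[
L\ge t\nu'-\sqrt n\ge4\alpha^{-2}\big(h_d(G)+\sqrt n\big).
\]
Reveal the images of these edges one at a time, adding each to $G$. At any moment at most $2\nu'+\sqrt n\le\alpha^2n/4$ images have been revealed in the current copy, and the next edge is a uniform pair of the other vertices. While $h_d>0$, at least $\alpha^2n^2/4$ of these pairs are boosters, so $h_d$ decreases with conditional probability at least $\alpha^2/2$. By Chernoff's inequality, the probability that it does not reach zero is at most
\[
\Prob{\Bin(L,\alpha^2/2)<h_d(G)}\le e^{-\sqrt n/4}.\qedhere
\]
\end{proof}

\section{Proofs of lemmas for hitting times}\label{app:hitting}

\begin{proof}[Proof of Lemma~\ref{lem:tiny}]
Suppose that the conclusion fails for some $D$. Let $S$ be a minimal set with $|N_D^+[S]|<(d+1)|S|$ and $s=|S|\le n^{c/2}$. By minimality, for each $x\in S$ at most $d$ vertices of $N_D^+[\{x\}]$ lie outside $N_D^+[S\setminus\{x\}]$. Since $|N_D^+[\{x\}]|\ge d+1$, these two sets meet. They then also meet in $D_{m_3}$. A vertex that belongs to $j\ge2$ sets is overcounted $j-1\ge j/2$ times in the sum of their sizes, so
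\begin{equation}\label{eq:bad}
\sum_{x\in S}\big|N^+_{D_{m_3}}[\{x\}]\big|-\big|N^+_{D_{m_3}}[S]\big|\ge\frac s2
\qquad\text{and}\qquad
\big|N^+_{D_{m_1}}[S]\big|<3s.
\end{equation}
These conditions no longer involve $D$. We fix $S$ and bound their probability by an exposure in two stages. Write $\pi[v]=\{v\}\cup\pi(v)$ and $\pi[X]=\bigcup_{v\in X}\pi[v]$.

In the first stage, take the vertices $x\in S$ in turn and reveal $v=\phi_i^{-1}(x)$ for all $i\le m_3$. Call $v$ a \emph{hit} if $v\in V(H)$. Call a hit a \emph{clash} if $\pi[v]$ meets $\pi[v']$ for an earlier hit $v'$ in the same copy. Let $X_i$ be the set of hits in copy $i$. In the second stage, reveal one at a time the images under $\phi_i$ of the vertices of $\pi[X_i]\setminus X_i$, for all $i\le m_3$. These images lie outside $S$. Call one a \emph{repeat} if it equals an earlier one. Let $Z$ be the total number of clashes and repeats, and let $Y$ be the number of hits in the first $m_1$ copies.

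For $m\le m_3$ put $E_m=\sum_{i\le m}\sum_{v\in X_i}|\pi(v)|$. The size of $\pi[X_i]$ falls short of $\sum_{v\in X_i}|\pi[v]|$ by at most three times the number of clashes in copy $i$. Therefore
\[
\big|N^+_{D_m}[S]\big|\ge s+E_m-3Z.
\]
The sum in~\eqref{eq:bad} is at most $s+E_{m_3}$, so the first condition gives $Z\ge s/6$. The second then gives $Y\le E_{m_1}<2s+3Z\le15Z$. With $\xi=n^{-c/120}$ and $\zeta=n^{c/4}$, we conclude that~\eqref{eq:bad} implies
\begin{equation}\label{eq:weight}
\xi^Y\zeta^Z\ge n^{cZ/8}\ge n^{cs/48}.
\end{equation}

Let $\mathcal B$ be the event that there are at most $s\ln^2n$ hits in total. We claim that
\begin{equation}\label{eq:moment}
\E{\xi^Y\zeta^Z\,\mathbb I_{\mathcal B}}\le(4\rho^{m_1})^s.
\end{equation}
We stop the exposure as soon as a vertex of $S$ has been processed and $\mathcal B$ is seen to fail. Consider the moment at which we turn to $x$. Suppose that $j<s$ vertices have been processed, giving $t_i$ hits in copy $i$, where $\sum_it_i\le s\ln^2n$. The preimages of $x$ are independent. In copy $i$, the probability of a hit is at most $2\kappa$, and the probability of no hit is
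\[
\frac{n-k-j+t_i}{n-j}\le\rho+\frac{2t_i}n.
\]
No vertex is selected more than $3n^{1-c}$ times, so a given set $\pi[v']$ meets $\pi[v]$ for at most $12n^{1-c}$ vertices $v$. The probability of a clash is therefore at most $24t_in^{-c}$. It follows that the factor that copy $i$ contributes to $\xi^Y\zeta^Z$ at this step has expectation at most
\[
\rho+2\kappa\xi+26t_in^{-3c/4}\quad\text{if }i\le m_1,\qquad
1+26t_in^{-3c/4}\quad\text{if }i>m_1.
\]
Since $\rho=n^{-o(1)}$ and $s\le n^{c/2}$, the product of these bounds is at most
\[
\rho^{m_1}\exp\Big(\rho^{-1}\big(2\xi\ln n+26n^{-3c/4}s\ln^2n\big)\Big)\le2\rho^{m_1}.
\]
On $\mathcal B$ the second stage has at most $L=2s\ln^2n$ steps, and each is a repeat with conditional probability at most $2L/n$. This stage contributes a factor of expectation at most $\exp(2\zeta L^2/n)\le2^s$, which proves~\eqref{eq:moment}.

By Lemma~\ref{lem:degree}(iii), w.h.p.\ $\mathcal B$ holds for all $S$ simultaneously. By~\eqref{eq:weight}, \eqref{eq:moment} and Markov's inequality, the probability that some $S$ satisfies both~\eqref{eq:bad} and $\mathcal B$ is at most
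\[
\sum_{s\ge1}\big(4n\rho^{m_1}n^{-c/48}\big)^s=\sum_{s\ge1}n^{(2\gamma-c/48+o(1))s}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stars}]
Reveal the images of the $a$ centres in all $m$ copies. The expected number of vertices that they miss is at most $2^{-1-\eps}n$. By Lemma~\ref{lem:obstruction}, w.h.p.\ they cover a set $B$ of $\lfloor n/2\rfloor$ vertices. For each $x\in B$ choose one star, in one copy, whose centre is mapped to $x$.

Fix $0<\beta<1/10$ and let $t=\lceil\beta n\rceil$. Let $X\subseteq B$ and $Y\subseteq[n]\setminus B$ have size $t$. Reveal one at a time the images of the $jt$ leaves of the stars chosen for $X$. Each falls in $Y$ with conditional probability at least $(t-a(j+1))/n\ge\beta/2$. The probability that none does is at most $e^{-j\beta^2n/2}=o(4^{-n})$. So w.h.p.\ every such pair $X,Y$ is joined by an edge of $G_m$.

Let $F$ be an edge-maximal spanning linear forest of $G_m$ that uses only edges between $B$ and $[n]\setminus B$. It consists of $f=n-e(F)$ paths, counting single vertices. On either side of the partition, the sum of $2-\deg_F(x)$ is at least $2\lfloor n/2\rfloor-e(F)\ge f-1$. A path contributes at most $2$ to this sum, so at least $(f-1)/2$ paths have an end on that side. If $f>4t$, we can choose $t$ paths with an end in $B$ and $t$ other paths with an end outside $B$. An edge between these two sets of ends contradicts the maximality of $F$. Hence w.h.p.\ $h_2(G_m)\le f\le4t$. Since $\beta$ is arbitrary and $h_2\le n$, the lemma follows.
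\end{proof}

\end{document}
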